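\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\sq{\subseteq}
\def\zz{{\mathfrak z}}
\def\uu{{\mathcal U}}
\def\cA{{\mathcal A}}
\def\hh{{\mathcal H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\EE{{\mathbb E}}
\def\TT{{\mathbb T}}
\def\Sig#1{{\bf \Sigma}^0_{#1}}
\def\res{\mathord{\upharpoonright}}
\def\forces{\Vdash}
\def\cat{{}^\frown}
\def\sen#1{\mbox{``}#1\mbox{''}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}
\def\define{\par\bigskip\noindent Define. }
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

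\begin{document}

\begin{center}
{\large On Borel maps of unbounded class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
A map between metric spaces is of bounded class if there is one countable
ordinal $\al$ such that the preimage of every open set is $\Sig\al$.
A.~H.~Stone asked whether every Borel map between metric spaces is of
bounded class. We prove that a negative answer is consistent relative to a
measurable cardinal. By a theorem of Fremlin, Hansell, and Junnila this is
its exact consistency strength.

It follows that a measurable cardinal is also equiconsistent with the
existence of two Borel maps from a metric space into a normed space whose
sum is not Borel.
\end{quote}

A map $f:X\to Y$ between metric spaces is Borel iff $f^{-1}(O)$ is Borel in
$X$ for every open $O\sq Y$. It is of bounded class iff all of these sets are
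$\Sig\al$ in $X$ for a single $\al<\om_1$. Neither space is assumed to be
separable or complete.

Our main result settles an old problem of A.~H.~Stone, see \cite{fhj}. The
consistency of a counterexample is also asked for in the section on Borel
hierarchies of Miller's problem list \cite{prob}.

\begin{theorem}\label{main}
If ZFC is consistent with a measurable cardinal, then ZFC is consistent with
the existence of a Borel map from a metric space into a discrete space which
is not of bounded class.
\end{theorem}

The earlier results go in the positive direction. Every Borel map is of
bounded class if $Y$ is separable (trivially) or if $X$ is complete (by
Hansell \cite{han71} and Preiss \cite{preiss}). Fleissner \cite{fleissner}
used a supercompact cardinal to get a model in which the answer is always
yes. Fremlin, Hansell, and Junnila \cite{fhj} proved that Borel isomorphisms
are of bounded class, and that any counterexample requires something like a
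measurable cardinal (Proposition \ref{necessary}(1) below).

Miller \cite{rel} forces with finite sets of sentences to make prescribed
sets relatively $\Sig3$, and he uses this to separate ``the Borel order is
bounded'' from ``every relatively analytic set is Borel''. We use the versions
of his forcing for all countable levels \cite{borhier}. Given a suitable
$f:X\to\ka$ with $\ka$ measurable, we make every $f^{-1}(A)$ relatively Borel
and let the measure decide at which level to do it. The difficulty is that the
codes we add produce new subsets of $\ka$. These must be coded in turn, and
that tends to lower the complexity of the sets coded earlier. The next
definition isolates what is needed to prevent this.

\define Let $\uu$ be a normal measure on $\ka$ and let $\la=\ka^+=2^\ka$. Give
$\la^\om$ the usual metric for the product of discrete spaces. For
$X\sq\la^\om$, a map $f:X\to\ka$ is \emph{elusive} iff
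\begin{enumerate}
\item[(A)] for every $c:\ka\to\om_1$ there is $\ell:\la\to\om_1$ such that for
each $x\in X$ we have $c(f(x))\leq \ell(x(n))$ for all but finitely many $n$,
and
\item[(B)] for every sufficiently large regular $\chi$ and every
$z\in \hh(\chi)$ there are $x\in X$ and a countable $N\prec \hh(\chi)$ with
$z\in N$ such that
 \begin{itemize}
 \item $\ran(x)\sq N$ and $f(x)\in\bigcap(\uu\cap N)$, and
 \item if $y\in X$, $y\neq x$, and $\ran(y)\sq N$, then $y\in N$.
 \end{itemize}
\end{enumerate}

Thus the initial segments of $x$ suffice to bound any countable ordinal
attached to $f(x)$, but they do not suffice to confine $f(x)$ to a null set.
We first show how to force a counterexample from an elusive map. Afterwards we
build a model which contains one.

\bigskip
Let $f:X\to\ka$ be elusive. For $1\leq\rho<\om_1$ fix a well-founded tree
$T_\rho\sq\om^{<\om}$ and a height $h(t)$ for each of its nonempty nodes $t$,
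as follows. Every $\langle n\rangle$ is in $T_\rho$ and has height $\rho$. The
nodes of height $0$ are terminal. If $h(t)>0$, then $t\cat n\in T_\rho$ for all
$n$. If $h(t)=\zeta+1$, then $h(t\cat n)=\zeta$ for all $n$, and if $h(t)$ is a
limit, then the $h(t\cat n)$ strictly increase to $h(t)$.

By recursion on $i<\la$ we will choose an ordinal $\rho_i$ and, for each
$\xi<\ka$, a countable set $\cA_i(\xi)$ of conditions. The sentences are:
\begin{enumerate}
\item $\sen{\xi\in C_\al}$ and $\sen{\xi\notin C_\al}$ where $\xi<\ka$ and
$\al<\om_1$,
\item $\sen{s\in O_{i,t}}$ and $\sen{s\notin O_{i,t}}$ where $s\in\la^{<\om}$,
$i<\la$, and $t$ is a terminal node of $T_{\rho_i}$, and
\item $\sen{x\in B_{i,t}}$ where $x\in X$, $i<\la$, and $t$ is a nonempty node
of $T_{\rho_i}$.
\end{enumerate}
The following pairs, and no others, are said to \emph{conflict}:
\begin{itemize}
\item a sentence of type (1) or (2) and its negation,
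\item $\sen{x\in B_{i,t}}$ and $\sen{x\res n\in O_{i,t}}$,
\item $\sen{x\in B_{i,t}}$ and $\sen{x\in B_{i,t\cat n}}$.
\end{itemize}
Put $p\in\PP$ iff $p$ is a finite set of sentences with no conflicting pair and
\begin{equation}\label{cert}
\mbox{if }\sen{x\in B_{i,\langle n\rangle}}\in p,\mbox{ then }
a\sq p\mbox{ for some }a\in\cA_i(f(x)).
\end{equation}
Stronger conditions are supersets. Two conditions $p,q$ are compatible iff no
sentence of $p$ conflicts with a sentence of $q$, and then $p\cup q$ is a
condition. Let $\PP_i$ consist of the conditions whose sentences of types (2)
and (3) all have index less than $i$.

The recursion also gives every sentence a \emph{level} below $\om_1$. The
sentences $\sen{\xi\in C_\al}$ and $\sen{\xi\notin C_\al}$ have level $\al$.
Allowing arbitrary $t\in\om^{<\om}$, there are $\la$ potential sentences. Since
$\la^\ka=\la$ we can fix in advance a list $(\cA_i':i<\la)$ in which every
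function from $\ka$ to countable sets of finite sets of potential sentences
occurs $\la$ times. At stage $i$ do the following.
\begin{itemize}
\item Put $\cA_i(\xi)=\cA'_i(\xi)\cap\PP_i$.
\item Let $b_i(\xi)$ be the least ordinal $\geq 1$ such that all sentences in
$\bigcup\cA_i(\xi)$ have level $\leq b_i(\xi)$.
\item Let $\rho_i$ be the value which $b_i:\ka\to\om_1$ takes on a set in $\uu$.
\item Apply (A) to $b_i$ to get $\ell_i$. For $s\in\la^{<\om}\cup X$ put
$$L_i(s)=\sup\big(\{\rho_i\}\cup\{\ell_i(\be):\be\in\ran(s)\}\big).$$
The sentences $\sen{s\in O_{i,t}}$ and $\sen{s\notin O_{i,t}}$ get level
$L_i(s)$, and $\sen{x\in B_{i,t}}$ gets level $L_i(x)$.
\end{itemize}
For $x\in X$ the sequence $L_i(x\res n)$ is nondecreasing with supremum
$L_i(x)$, and by (A) we have $b_i(f(x))\leq L_i(x)$.

\begin{lemma}\label{ccc}
$\PP$ is ccc.
\end{lemma}
\proof
Any uncountable set of conditions contains an infinite $\Delta$-system such
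that, for some $k$ and $m$, each condition has $k$ sentences and each
$s\in\la^{<\om}$ mentioned has length at most $m$. Say that a sentence of type
(1) or (2) excludes its negation. Say that $\sen{x\in B_{i,t}}$ excludes the
sentences $\sen{x\res n\in O_{i,t}}$ for $n\leq m$, and also
$\sen{x\in B_{i,t'}}$ where $t'$ is the immediate predecessor of $t$. If two
sentences occurring in the $\Delta$-system conflict, then neither is in the
root and one excludes the other. A sentence excludes at most $m+2$ others, so
a petal excludes sentences from at most $k(m+2)$ other petals. By counting
pairs, among any $2k(m+2)+2$ of the conditions two are compatible.
\qed

\begin{lemma}\label{borel}
If $G$ is $\PP$-generic over $V$, then in $V[G]$ the set $f^{-1}(A)$ is Borel
in $X$ for every $A\sq\ka$.
\end{lemma}
\proof
By the ccc and the choice of our list there is $i<\la$ such that
$A=\{\xi:\cA_i(\xi)\cap G\neq\emptyset\}$. Define Borel sets
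$B_t\sq X$ for nonempty $t\in T_{\rho_i}$. For terminal $t$ take the closed set
$$B_t=\{x\in X:\forall n\;\;\sen{x\res n\in O_{i,t}}\notin{\textstyle\bigcup} G\},$$
and otherwise put $B_t=X\setminus\bigcup_n B_{t\cat n}$.

We claim that $x\in B_t$ iff $\sen{x\in B_{i,t}}\in\bigcup G$. This follows by
induction on $h(t)$ once we know that any $p$ which does not contain
$\sen{x\in B_{i,t}}$ can be extended by a sentence conflicting with it. If $t$
is terminal, add $\sen{x\res n\in O_{i,t}}$, where $n$ is so large that
$x\res n$ is not mentioned in $p$ and is not an initial segment of any
$y\neq x$ mentioned in $p$. If $t$ is not terminal, add
$\sen{x\in B_{i,t\cat n}}$, where $n$ is so large that no node extending
$t\cat n$ is mentioned in $p$. As $t\cat n$ has length at least two,
(\ref{cert}) imposes nothing new.

If $x\in B_{\langle n\rangle}$ for some $n$, then $f(x)\in A$ by (\ref{cert}).
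Conversely, any condition which includes a member of $\cA_i(f(x))$ can be
extended by $\sen{x\in B_{i,\langle n\rangle}}$ for large $n$. Hence
$f^{-1}(A)=\bigcup_n B_{\langle n\rangle}$.
\qed

\bigskip
In $V[G]$ let $C_\al=\{\xi:\sen{\xi\in C_\al}\in\bigcup G\}$. To bound the
complexity of $f^{-1}(C_\al)$ from below we use Miller's method of ranking
conditions \cite{borhier}. Claim 2 below is his argument, see
\cite[Lemma 7.5]{dstf} or Chapman \cite{chapman}. What is specific to our
situation is the definition of the rank, and Claim 1.

\begin{lemma}\label{lower}
In $V[G]$, for $1\leq\al<\om_1$ the set $f^{-1}(C_{\al+1})$ is not $\Sig\al$
in $X$.
\end{lemma}
\proof
By a $\Sig\ga$ name we mean a name which every condition forces to be a
$\Sig\ga$ subset of $X$. Suppose that $\dot Z$ is a $\Sig\al$ name and
$p_0\forces \dot Z=f^{-1}(C_{\al+1})$. Take $x$ and $N$ as in (B), where $N$
contains $\al$, $p_0$, $\dot Z$, $f$, $\uu$, and the whole construction of
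$\PP$. Put $\xi=f(x)$. Since $\xi\in\bigcap(\uu\cap N)$ we have $\xi\notin N$,
hence $x\notin N$, and
\begin{equation}\label{typical}
b_i(\xi)=\rho_i\quad\mbox{ for all } i\in N\cap\la.
\end{equation}

Give a sentence $\si$ rank $0$ if
\begin{enumerate}
\item[(a)] $\si\in N$, i.e., all of its parameters are in $N$, or
\item[(b)] $\si$ has level $\leq\al$, or
\item[(c)] $\si$ is $\sen{x\in B_{i,t}}$ with $i\in N$ and $\rho_i\leq\al$.
\end{enumerate}
Call $\sen{x\in B_{i,t}}$ \emph{special} if $i\in N$ and $\rho_i>\al$. Here, as
in (c), $x$ is our fixed point. A special sentence satisfies none of (a)--(c),
and we give it rank $h(t)$. All remaining sentences have rank $\infty$. The
rank of a condition is the largest rank of its sentences ($0$ for the empty
condition).

\bigskip\noindent{\bf Claim 1}.
If $p\in\PP$ and $1\leq\ga\leq\al$, then there is $\hat p\in\PP$ of rank
$\leq\ga$, compatible with $p$, such that every condition of rank $<\ga$ which
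is compatible with $\hat p$ is compatible with $p$.
\proof
Consider the conflicting pairs $\si,\tau$ where $\si\in p$ has rank $>\ga$ and
$\tau$ has rank $<\ga$. A sentence and its negation have the same rank, so
there are three cases.

Case 1. $\si$ is $\sen{y\res n\in O_{i,t}}$ and $\tau$ is $\sen{y\in B_{i,t}}$.
If $\tau$ satisfies (a) or (b), then so does $\si$. Otherwise $y=x$ and
$i\in N$, so $\si\in N$. Either way $\si$ has rank $0$, so this case does not
occur.

Case 2. $\si$ is $\sen{y\in B_{i,t}}$ and $\tau$ is $\sen{y\res n\in O_{i,t}}$.
As $h(t)=0$, the rank of $\si$ is $\infty$. So $L_i(y)>\al$, and hence
$L_i(y\res k)>\al$ for all large $k$. Also either $i\notin N$ or
$y\notin N\cup\{x\}$, and in the second event (B) gives $y\res k\notin N$ for
all large $k$. So there are only finitely many such $\tau$. For each of them
add its negation to $p$. The added sentence has rank $0$.

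Case 3. Both are of type (3), say $\si$ is $\sen{y\in B_{i,t}}$. Whether
(a)--(c) hold for such a sentence does not depend on $t$. As the two ranks
differ, both sentences are special. Hence $\tau$ is $\sen{x\in B_{i,t\cat n}}$
with $h(t\cat n)<\ga<h(t)$. So $h(t)$ is a limit and there are only finitely
many such $n$. For each of them, if $t\cat n$ is not terminal, add
$\sen{x\in B_{i,t\cat n\cat m}}$ to $p$, where $m$ exceeds every integer
occurring in a tree node mentioned in $p$. If $t\cat n$ is terminal, add
$\sen{x\res m\in O_{i,t\cat n}}$, where $m$ is so large that $x\res m$ has not
been mentioned and is not an initial segment of any other point mentioned in
$p$. The added sentence has rank $<\ga$ and conflicts with $\tau$.

Let $p'$ be $p$ together with the finitely many added sentences. The only
sentence of $p$ with which an added sentence could conflict is the
corresponding $\tau$, and $\tau\notin p$ because $\si\in p$. Two added sentences
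do not conflict with each other. Indeed, the choice of $x\res m$ takes care of
those from Case 2. Two sentences from Case 3 could conflict only if they came
from $\sen{x\in B_{i,t}}$ and $\sen{x\in B_{i,t\cat n}}$, and these are not both
in $p$. No added sentence is subject to (\ref{cert}). So $p'\in\PP$.

Let $\hat p$ be the set of sentences in $p'$ of rank $\leq\ga$. By construction,
a sentence of rank $<\ga$ which conflicts with a member of $p$ also conflicts
with a member of $\hat p$. It remains to check that $\hat p$ satisfies
(\ref{cert}). Let $\si=\sen{y\in B_{i,\langle n\rangle}}\in\hat p$ and choose
$a\in\cA_i(f(y))$ with $a\sq p$. If $\si$ were special its rank would be
$\rho_i>\al$, so one of (a)--(c) holds. In case (a) the countable set
$\cA_i(f(y))$ is in $N$, so $a\sq N$. In case (b) we have
$b_i(f(y))\leq L_i(y)\leq\al$. In case (c) we have $b_i(f(y))=\rho_i\leq\al$ by
(\ref{typical}). In all cases every sentence of $a$ has rank $0$, so
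$a\sq\hat p$. This proves Claim 1.

\bigskip\noindent{\bf Claim 2}.
Suppose $1\leq\ga\leq\al$, $\dot W\in N$ is a $\Sig\ga$ name, and
$p\forces x\in\dot W$. Then some $q$ of rank $<\ga$ is compatible with $p$ and
forces $x\in\dot W$.
\proof
We use induction on $\ga$. If $\ga=1$, extend $p$ to force
$[s]\cap X\sq\dot W$ for some $s=x\res n$, where $[s]$ is the basic open set
given by $s$. Since $s\in N$, the model $N$ contains a maximal antichain among
the conditions forcing this inclusion. It is countable, so it is a subset of
$N$. One of its members is compatible with $p$, and this member has rank $0$.

If $\ga>1$, let $(\ga_k:k<\om)$ list each ordinal in $[1,\ga)$ infinitely often.
We may take this list in $N$, and then there are $\Sig{\ga_k}$ names
$\dot W_k\in N$ with $\forces \dot W=\bigcup_k(X\setminus\dot W_k)$. Extend $p$
to force $x\notin\dot W_k$ for some $k$, and apply Claim 1 to $p$ and $\ga_k$.
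It is enough to see that $\hat p\forces x\notin\dot W_k$. If not, some extension
of $\hat p$ forces $x\in\dot W_k$. By induction some $q$ of rank $<\ga_k$ is
compatible with $\hat p$ and forces $x\in\dot W_k$. But then $q$ is compatible
with $p$, which is impossible. This proves Claim 2.

\bigskip
Since $p_0\in N$, it does not mention $\xi$. So
$p=p_0\cup\{\sen{\xi\in C_{\al+1}}\}$ is a condition, and it forces
$x\in\dot Z$. By Claim 2 some $q$ of rank $<\al$ is compatible with $p$ and
forces $x\in\dot Z$. The sentence $\sen{\xi\in C_{\al+1}}$ has rank $\infty$, so
it is not in $q$. Therefore $p_0\cup q\cup\{\sen{\xi\notin C_{\al+1}}\}$ is a
condition, and it forces both $x\in\dot Z$ and $x\notin\dot Z$.
\qed

\bigskip\bigskip
We turn to the construction of an elusive map. The space $X$ will be a generic
ladder system on a nonreflecting subset of $\ka^+$, and (A) will be forced as a
weak form of uniformization. The idea of adding such a ladder system and then
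uniformizing its colorings is due to Shelah, see for example \cite{shelah}. Our
forcing has to be arranged so that (B) holds and so that $\ka$ remains
measurable.

Until further notice assume only that $\ka$ is inaccessible and
$\la=\ka^+=2^\ka$. A \emph{ladder} on $\de$ is a strictly increasing cofinal map
$x_\de:\om\to\de$. Given ladders on the members of a set $E$, a
\emph{separation} of $E$ is a choice of pairwise disjoint cofinite sets
$d(\de)\sq\ran(x_\de)$ for $\de\in E$.

\define A \emph{plan} of length $\ga\leq\la$ is an object
$$r=\big(E,\;(x_\de,\xi_\de:\de\in E),\;(\dot c_\be:\be<\ga)\big)$$
such that
\begin{enumerate}
\item $E\sq\ga+1$, and for $\de\in E$, $x_\de$ is a ladder on $\de$ and
$\xi_\de<\ka$,
\item $E\cap(\be+1)$ has a separation for every $\be<\la$, and
\item $\dot c_\be\in\hh(\la)$ is a $\QQ_\be$-name for a function from
$\max(\ka,\be)$ into $\om_1$.
\end{enumerate}
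The restriction $r\res\be$ keeps $E\cap(\be+1)$, its ladders and values, and the
$\dot c_i$ with $i<\be$. The partial order $\QQ_\be$ depends only on $r\res\be$
and is defined by recursion as follows.

A \emph{labelling} is a function $p$ of size $<\ka$ from a set of pairs
$(i,\be)$ with $i<\be<\la$ into $\ka$. Let $\supp(p)$ be the set of first
coordinates of these pairs, and let $p\res\ga$ be the restriction of $p$ to the
pairs with $\be<\ga$. For any labelling $p$ write $p\forces_\be\varphi$ if some
subset of $p$ belongs to $\QQ_\be$ and forces $\varphi$ there. For $\de\in E$
and $i<\de$, say that $p$ \emph{settles} $(i,\de)$ iff all but finitely many
$\be\in\ran(x_\de)$ satisfy one of:
\begin{enumerate}
\item[(S1)] $p(i,\be)=\xi_\de$,
\item[(S2)] $p(i,\be)<\om_1$ and $p\forces_\be \dot c_i(\xi_\de)\leq p(i,\be)$,
\item[(S3)] $p\forces_\be \dot c_i(\xi_\de)\leq\dot c_\be(i)$.
\end{enumerate}
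Say that $p$ \emph{engages} $(i,\de)$ iff $(i,\be)\in\dom(p)$ for infinitely many
$\be\in\ran(x_\de)$. Then $\QQ_\ga$ is the set of labellings $p=p\res\ga$ which
settle every pair that they engage. Again stronger conditions are supersets.

\bigskip
Each clause has its own job: (S1) gives closure, (S2) lets us lift an
elementary embedding, and (S3) gives (B).

Note that if $\be<\ga<\la$, then any separation of $E\cap(\be+1)$ extends to one
of $E\cap(\ga+1)$ in which all the new sets $d(\de)$ lie strictly above $\be$.
Given a separation $d$ of $E\cap(\ga+1)$, call a labelling $p=p\res\ga$
\emph{$d$-closed} iff it settles $(i,\de)$ whenever $(i,\be)\in\dom(p)$ for some
$\be\in d(\de)$.

\begin{lemma}\label{basic}
For any plan of length $\ga$:
\begin{enumerate}
\item If $p,q\in\QQ_\ga$ and $p\cup q$ is a function, then $p\cup q\in\QQ_\ga$.
Each $\QQ_\be$ with $\be<\ga$ is a complete suborder of $\QQ_\ga$, and $\QQ_\ga$
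is $\la$-cc.
\item Let $\ga<\la$ and let $d$ be a separation of $E$. Then the $d$-closed
labellings form a dense subset of $\QQ_\ga$ which is closed under unions of
chains of length $<\ka$. Also the conditions which settle a given pair are
dense.
\end{enumerate}
\end{lemma}
\proof
Settling a pair is inherited by larger labellings, and a pair engaged by
$p\cup q$ is engaged by $p$ or by $q$. This gives the first statement. Whether
$p$ engages or settles $(i,\de)$ depends only on $p\res\de$. So if
$p\in\QQ_\ga$, then $p\res\be\in\QQ_\be$, and every extension of $p\res\be$ in
$\QQ_\be$ is compatible with $p$. (Inductively, this justifies reading
$\dot c_i$ as a $\QQ_\be$-name in (S2) and (S3).) The $\la$-cc follows from the
$\Delta$-system lemma, since $\ka^{<\ka}=\ka$.

A $d$-closed labelling is clearly a condition, and the union of a short chain of
them is $d$-closed. Let $p\in\QQ_\ga$. Consider the fewer than $\ka$ pairs
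$(i,\de)$ which $p$ does not settle although $(i,\be)\in\dom(p)$ for some
$\be\in d(\de)$. We may also include any one given unsettled pair. None of
these pairs is engaged by $p$. For each of them assign the value $\xi_\de$ to
all $(i,\be)\notin\dom(p)$ with $i<\be\in d(\de)$. The sets $d(\de)$ are
disjoint, so the result is a function, and by (S1) it is $d$-closed and settles
the given pair.
\qed

\bigskip
Let $\RR$ be the set of plans of length $<\la$, ordered by end extension. Let
$\bS=\bS_\ka$ be the set of $(r,p)$ such that $r\in\RR$ and $p\in\QQ_\ga$, where
$\ga$ is the length of $r$ and $\QQ_\ga$ is computed from $r$. It is ordered
coordinatewise. Both partial orders have size $\la$ and are definable over
$\hh(\la)$.

A partial order is $\mu$-strategically closed iff in the game where two players
build a decreasing sequence, the player who moves at even and limit stages has
a strategy which lets her move at every stage less than $\mu$.

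\begin{lemma}\label{strat}
$\RR$ is $\la$-strategically closed and $\bS$ is $\ka$-strategically closed.
\end{lemma}
\proof
At each of her successor moves the player strictly lengthens the plan and
extends her previous separation to a separation $d$ of the current $E$. In
the game for $\bS$ she also extends the labelling to a $d$-closed one. At a
limit stage she takes unions and leaves the supremum of the lengths out of $E$.
The union $d$ of her separations shows that this is a plan. In the game for
$\bS$ the union of the labellings is $d$-closed, so it is a condition.
\qed

\bigskip
So $\RR$ adds no $\ka$-sequences of ordinals, and it adds a plan $r$ of length
$\la$. The order $\bS$ is dense in $\RR*\dot\QQ_\la$. It adds no sequences of
ordinals of length $<\ka$, and it preserves cardinals and $2^\ka=\la$.

Let $V[r][H]$ be an extension by $\bS$, where $H\sq\QQ_\la$. Write $c_\be$ for
the interpretation of $\dot c_\be$. By Lemma \ref{basic} every pair $(i,\de)$ is
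settled by a member of $H$, and $g=\bigcup H$ is defined at all $(i,\be)$ with
$i<\be<\la$. Moreover,
\begin{equation}\label{appear}
\mbox{if $\ga<\la$ and $e:\ga\to\om_1$, then $c_\be\res\ga=e$ for unboundedly
many $\be<\la$.}
\end{equation}
Indeed, by the $\la$-cc, $e$ has a name in $\hh(\la)$ over some $\QQ_{\ga'}$ with
$\ga'<\la$. This name is in $V$, and any long enough plan extending $r\res\ga'$
can be continued by using it (padded with zeros) as the next name. Put
$$X=\{x_\de:\de\in E\}\quad\mbox{ and }\quad f(x_\de)=\xi_\de.$$

\begin{lemma}\label{propA}
In $V[r][H]$ the map $f$ satisfies (A).
\end{lemma}
\proof
Given $c:\ka\to\om_1$, choose $i$ with $c_i\res\ka=c$ and a separation $d$ of
$E\cap(i+1)$. For $\be\leq i$ put $\ell(\be)=c(\xi_\de)$ if $\be\in d(\de)$, and
$\ell(\be)=0$ if there is no such $\de$. This takes care of all $\de\leq i$. For
$\be>i$ let $\ell(\be)$ be the largest countable ordinal among
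$c(g(i,\be))$, $g(i,\be)$, and $c_\be(i)$. This takes care of each $\de>i$,
because $(i,\de)$ is settled by a member of $H$.
\qed

\bigskip
For (B) we need one function which serves almost all $\xi$ at the same time.

\begin{lemma}\label{two}
Let $\uu$ be a normal measure on $\ka$ and let $I$ have size $\ka$. Suppose
$a_i:\ka\to\om_1$ for $i\in I$, and $D_\xi\in[I]^{<\ka}$ for $\xi<\ka$. Then
there are $Y\in\uu$ and $e:I\to\om_1$ such that $a_i(\xi)\leq e(i)$ whenever
$\xi\in Y$ and $i\in D_\xi$.
\end{lemma}
\proof
We may assume $I=\ka$. Choose $Y_i\in\uu$ on which $a_i$ is constant, and let
$$Y=\{\xi<\ka:\forall i<\xi\;\;(\xi\in Y_i\mbox{ and }D_i\sq\xi)\}\in\uu.$$
Fix $i$. There is at most one $\xi\in Y$ with $\xi\leq i$ and $i\in D_\xi$,
because $\xi'<\xi\leq i$ and $\xi\in Y$ imply $i\notin D_{\xi'}$. All $\xi\in Y$
above $i$ are in $Y_i$. So $\{a_i(\xi):\xi\in Y,\ i\in D_\xi\}$ has at most two
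elements, and we let $e(i)$ bound them.
\qed

\begin{lemma}\label{guess}
In $V[r][H]$ suppose that $\uu$ is a normal measure on $\ka$,
$F:\la^{<\om}\to\uu$, and $C\sq\la$ is club. Then there is $\de\in E\cap C$ such
that $\xi_\de\in F(x_\de\res n)$ for all $n$.
\end{lemma}
\proof
Suppose not. Choose $\bS$-names $\dot F,\dot C$ and a condition $w$ in the
generic filter which forces that $\dot C$ is club and that there is no such
$\de$.

Working in $V[r][H]$ we choose ordinals $\be_0<\be_1<\cdots<\la$, separations
$d_n\in V$ of $E\cap(\be_n+1)$, sets $Y_n\in\uu$, and conditions
$p_n^\xi\in H\cap\QQ_{\be_n}$ for $\xi<\ka$, so that:
\begin{enumerate}
\item for each $\xi$ the conditions $(r\res\be_n,p^\xi_n)$ decrease and extend
$w$,
\item $d_{n+1}$ extends $d_n$ by sets which lie strictly above $\be_n$,
\item if $\xi\in Y_n$, then $(r\res\be_n,p^\xi_n)$ forces
$\xi\in\dot F(\be_0,\ldots,\be_{n-1})$ and, for $n>0$, it forces that $\dot C$
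meets the interval $(\be_{n-1},\be_n)$,
\item if $\xi\in Y_n$ and $i\in\supp(p_n^\xi)$, then
$p^\xi_{n+1}\forces_{\be_n}\dot c_i(\xi)\leq\dot c_{\be_n}(i)$, and
\item $p^\xi_{n+1}$ settles $(i,\ep)$ whenever $(i,\be)\in\dom(p_n^\xi)$ for some
$\be\in d_n(\ep)$.
\end{enumerate}
At step $n$ first choose the $p^\xi_n\in H$ and a single $\ga\in[\ka,\la)$ such
that (1) and (3) hold with $\ga$ in place of $\be_n$ and
$F(\be_0,\ldots,\be_{n-1})$ in place of $Y_n$. If $n>0$, choose them also to
satisfy (4) and (5) for $n-1$. This is possible because $H$ is closed under
unions of size $<\ka$ and the inequalities in (4) were made true at the previous
step. Next apply Lemma \ref{two} with $I=\ga$, $a_i=c_i\res\ka$, and
$D_\xi=\supp(p^\xi_n)$ to get $Y$ and $e$. By (\ref{appear}) choose $\be_n>\ga$
with $c_{\be_n}\res\ga=e$, put $Y_n=Y\cap F(\be_0,\ldots,\be_{n-1})$, and choose
$d_n$. The inequalities in (4) for $n$ are now true. They involve only
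$\QQ_{\be_n}$-names, so each is forced by a member of $H\cap\QQ_{\be_n}$.

Fix $\xi\in\bigcap_nY_n$, and put $\de=\sup_n\be_n$ and $p=\bigcup_np_n^\xi$. The
sequence $(\be_n,d_n,p^\xi_n:n<\om)$ and the plan $r\res\de$ are in $V$. In $V$
define $r'$ of length $\de$ to agree with $r$ below $\de$, but to have $\de$ in
its set $E$, with $x_\de=(\be_n:n<\om)$ and $\xi_\de=\xi$. By (2) no set used by
$\bigcup_nd_n$ contains any $\be_k$. So this separation extends to include $\de$,
and $r'$ is a plan.

We check that $(r',p)\in\bS$. If $p$ engages $(i,\ep)$ with $\ep<\de$, then it
settles it by (5). If $p$ engages $(i,\de)$, then $i\in\supp(p^\xi_n)$ for all
large $n$, so $p$ settles it by (4) and (S3).

Now $(r',p)$ extends every $(r\res\be_n,p_n^\xi)$. By (3) it forces that
$\de\in E\cap\dot C$ and that $\xi_\de\in\dot F(x_\de\res n)$ for all $n$. Since
it extends $w$, this is a contradiction.
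\qed

\begin{lemma}\label{propB}
In $V[r][H]$ the map $f$ satisfies (B) for every normal measure $\uu$ on $\ka$.
\end{lemma}
\proof
Expand $\hh(\chi)$ by a well-ordering and by constants for $z$ and $r$. For
$s\in\la^{<\om}$ let $N_s$ be the Skolem hull of $\ran(s)$. Apply Lemma
\ref{guess} to $F(s)=\bigcap(\uu\cap N_s)$ and to a club of $\de$ such that
$N_s\cap\la\sq\de$ for all $s\in\de^{<\om}$. For the resulting $\de$ put
$x=x_\de$ and $N=\bigcup_nN_{x\res n}$. Then $N\prec\hh(\chi)$, $\ran(x)\sq N$,
$f(x)\in\bigcap(\uu\cap N)$, and $N\cap\la\sq\de$.

Suppose $\ep\in E$, $\ep\neq\de$, and $\ran(x_\ep)\sq N$. Then $\ep\leq x(n)$ for
some $n$. The model $N$ contains a separation $d$ of $E\cap(x(n)+1)$, and $\ep$
is definable from $d$ and any member of $d(\ep)$. So $x_\ep\in N$.
\qed

\bigskip
It remains to keep $\ka$ measurable. We use Silver's method of forcing in the
same way below $\ka$, together with Magidor's method of partial master
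conditions. For these, and for the standard facts about Easton iterations and
lifted embeddings used in the first part of the next proof, see Cummings
\cite{cummings}.

\begin{lemma}\label{meas}
Assume GCH and let $\ka$ be measurable. Let $\EE$ be the Easton support
iteration of length $\ka$ which forces with $\bS_\eta$ at each Mahlo $\eta<\ka$
and is trivial elsewhere. Then $\ka$ is measurable in every extension
$V_1=V[K][r][H]$ by $\EE*\dot\bS_\ka$.
\end{lemma}
\proof
For Mahlo $\eta\leq\ka$ the iteration below $\eta$ is $\eta$-cc and has size at
most $\eta$. So it keeps $\eta$ inaccessible with $2^\eta=\eta^+$, and $\bS_\eta$
is defined. The whole iteration adds no $\om$-sequences of ordinals.

Let $j:V\to M$ be the ultrapower by a normal measure on $\ka$. Then $M$ is
closed under $\ka$-sequences, $|j(\la)|=\la$, and $j$ is continuous at $\la$ and
at ordinals of cofinality $\om$. As $\EE$ is $\ka$-cc, $M[K]$ is closed under
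$\ka$-sequences in $V[K]$, so it computes $\bS_\ka$ correctly. Thus
$j(\EE)=\EE*\dot\bS_\ka*\dot\TT$. Since $\RR$ adds no $\ka$-sequences and
$\QQ_\la$ is $\la$-cc, $M[K][r][H]$ is closed under $\ka$-sequences in $V_1$. In
that model the tail $\TT$ is $\la$-strategically closed, by Lemma \ref{strat},
and it has at most $j(\la)$ dense sets. So in $V_1$ we can build a generic $K'$
for $\TT$ in $\la$ steps and lift $j$ to $V[K]\to M[K][r][H][K']$.

Every element of the target model is $j(u)(\ka)$ for some function $u\in V[K]$
on $\ka$, and any $\ka$ dense open subsets of $\RR$ have dense intersection. So
the image of the $\RR$-generic filter generates a generic filter for $j(\RR)$.
This gives a lifting
$$j:V[K][r]\to M^*$$
definable in $V_1$. The model $M^*$ contains $r$ and $H$ and is closed under
$\ka$-sequences in $V_1$. We have to find in $V_1$ a filter on $j(\QQ_\la)$ which
is generic over $M^*$ and includes $j[H]$. Then $j$ lifts to $V_1$, and so
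$\ka$ is measurable there.

We mark the ladders, values, and names of the plan $j(r)$ with a star. For
$\de\in E$ we have $x^*_{j(\de)}=j\circ x_\de$ and $\xi^*_{j(\de)}=\xi_\de$. By
continuity,
\begin{equation}\label{range}
\mbox{if $\ran(x^*_\ep)\cap j[\la]$ is infinite, then $\ep=j(\de)$ for some
$\de\in E$.}
\end{equation}
For $\ga<\la$ let $m_\ga=\bigcup\{j(p):p\in H\cap\QQ_\ga\}\in M^*$. This is the
function which sends $(j(i),j(\be))$ to $g(i,\be)$ for $i<\be<\ga$. By
elementarity it settles $(j(i),j(\de))$ whenever $i<\de\in E\cap(\ga+1)$. So
$m_\ga\in j(\QQ_\ga)$ by (\ref{range}).

Every $c:\ka\to\om_1$ of $V_1$ is in $M^*$, and so is the function $\ell$
constructed for it in Lemma \ref{propA}. Hence we can fix in $M^*$ a map
$c\mapsto\ell_c$ which chooses witnesses to (A) for $f$.

List in $V_1$ the maximal antichains of $j(\QQ_\la)$ which lie in $M^*$ as
$(D_\nu:\nu<\la)$. By the chain condition and the continuity of $j$ at $\la$,
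each of them is contained in $j(\QQ_\ga)$ for some $\ga<\la$. We construct a
continuous increasing sequence $(\ga_\nu:\nu<\la)$ and a continuous
$\sq$-increasing sequence of conditions
$$q_\nu\in j(\QQ_{\ga_\nu})\quad\mbox{ with }\quad m_{\ga_\nu}\sq q_\nu.$$
Along the way we choose separations $d_\nu\in M^*$ of $j(E)\cap(j(\ga_\nu)+1)$;
these need not extend one another. All proper initial segments of the
construction are in $M^*$. Start with $\ga_0=0$ and $q_0=\emptyset$.

\medskip
Successor step. Choose $\ga_{\nu+1}>\ga_\nu$ with $D_\nu\sq j(\QQ_{\ga_{\nu+1}})$.
Let $\Gamma_\nu$ be the set of $k\in\supp(q_\nu)\setminus j[\ga_\nu]$ such that
$q_\nu$ decides $\dot c^*_k(\xi)$ for all $\xi<\ka$. For such $k$ let
$c^k:\ka\to\om_1$ be the function decided. Put
$$q'=q_\nu\cup m_{\ga_{\nu+1}}\cup
\big\{\big((k,j(\be)),\ell_{c^k}(\be)\big):k\in\Gamma_\nu,\
\ga_\nu\leq\be<\ga_{\nu+1}\big\}.$$
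This is a function, because $m_{\ga_{\nu+1}}\res j(\ga_\nu)=m_{\ga_\nu}\sq q_\nu$
and $\Gamma_\nu$ misses the range of $j$. It belongs to $M^*$ and has size
$<j(\ka)$ there. A pair engaged by one of the first two parts is settled by that
part. By (\ref{range}), a pair engaged by the third part is $(k,j(\de))$ with
$k\in\Gamma_\nu$, $\de\in E$, and $\ga_\nu<\de\leq\ga_{\nu+1}$. Now
$c^k(\xi_\de)\leq\ell_{c^k}(\be)$ for all but finitely many $\be\in\ran(x_\de)$,
so $q'$ settles this pair by (S2). Hence $q'\in j(\QQ_{\ga_{\nu+1}})$.

Extend $q'$ to $q_{\nu+1}\in j(\QQ_{\ga_{\nu+1}})$ such that
\begin{enumerate}
\item[(i)] $q_{\nu+1}$ extends a member of $D_\nu$,
\item[(ii)] $q_{\nu+1}$ decides $\dot c^*_k(\xi)$ for all $k\in\supp(q_\nu)$ and
$\xi<\ka$, and
\item[(iii)] $q_{\nu+1}$ settles $(k,\ep)$ whenever $(k,\be)\in\dom(q_\nu)$ for
some $\mu\leq\nu$ and $\be\in d_\mu(\ep)$.
\end{enumerate}
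In $M^*$ these are fewer than $j(\ka)$ dense open requirements, so they can be
met by Lemma \ref{basic}(2).

\medskip
Limit step. Put $\ga_\nu=\sup_{\mu<\nu}\ga_\mu$ and $q_\nu=\bigcup_{\mu<\nu}q_\mu$.
Then $q_\nu$ is a labelling in $M^*$ and includes $m_{\ga_\nu}$. Suppose that it
engages $(k,\ep)$. Then $\ep\leq\sup_{\mu<\nu}j(\ga_\mu)$. If $\ep\leq j(\ga_\mu)$
for some $\mu<\nu$, then $(k,\be)\in\dom(q_{\mu'})$ for some $\be\in d_\mu(\ep)$
and $\mu\leq\mu'<\nu$, so the pair is settled by (iii).

Otherwise $\ep=\sup_{\mu<\nu}j(\ga_\mu)$. Then $\nu$ has cofinality $\om$, so
$\ep=j(\ga_\nu)$ and $\ga_\nu\in E$. If $k$ is in the range of $j$, then
$m_{\ga_\nu}$ settles the pair. If it is not, then by (ii) we have
$k\in\Gamma_\mu$ for all large $\mu<\nu$, always with the same $c^k$. Thus
$q_\nu(k,j(\be))=\ell_{c^k}(\be)$ for all large $\be<\ga_\nu$, and the pair is
settled by (S2). Hence $q_\nu\in j(\QQ_{\ga_\nu})$.

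\medskip
The filter generated by the $q_\nu$ is generic over $M^*$ by (i). It includes
$j[H]$ because $m_{\ga_\nu}\sq q_\nu$ for all $\nu$.
\qed

\bigskip
We can now finish the proof of Theorem \ref{main}. By Silver \cite{silver}, if a
measurable cardinal is consistent, then it is consistent with GCH. Over such a
model force as in Lemma \ref{meas}. In $V_1$ the cardinal $\ka$ is measurable and
$2^\ka=\ka^+$. Fix a normal measure on $\ka$. By Lemmas \ref{propA} and
\ref{propB}, applied with $V[K]$ as the ground model, $f:X\to\ka$ is elusive. Now
force with $\PP$ over $V_1$ and give $\ka$ the discrete metric. By Lemma
\ref{ccc}, $\om_1$ is preserved. The map $f$ is Borel by Lemma \ref{borel}, and
it is not of bounded class by Lemma \ref{lower}.
\qed

\define As in \cite{rel}, $\zz$ is the least size of a set $Z\sq 2^\om$ which has
a subset that is not Borel in $Z$.

\bigskip
Part (1) of the next proposition is due to Fremlin, Hansell, and Junnila
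\cite{fhj}, and we include the short proof. Part (2) is a standard use of
universal sets. It shows that Stone's question has a positive answer in
Miller's model \cite{rel} of ${\mathfrak b}<\zz$, whatever large cardinals
there may be.

\begin{prop}\label{necessary}
If some Borel map between metric spaces is not of bounded class, then
\begin{enumerate}
\item there is an inner model with a measurable cardinal, and
\item $\zz=\om_1$.
\end{enumerate}
\end{prop}
\proof
The range space has a base which is a countable union of disjoint families. For
one of these families, the preimages of unions of subfamilies have unbounded
class. Send each point of the domain to the member of this family which contains
its image, or to an extra point if there is none. This gives a Borel map
$f:X\to I$ of unbounded class with $I$ discrete.

For (1), let $J$ be the set of $A\sq I$ such that the sets $f^{-1}(B)$ for
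$B\sq A$ have bounded class. This is a proper $\si$-ideal containing the
singletons. Suppose that $A_\al\notin J$ for $1\leq\al<\om_1$ are pairwise
disjoint. Choose $\al'\geq\al$ such that $f^{-1}(A_\al)$ is $\Sig{\al'}$, and
$B_\al\sq A_\al$ such that $f^{-1}(B_\al)$ is not $\Sig{\al'}$. The preimage of
$\bigcup_\al B_\al$ is $\Sig\ga$ for some $\ga$, and intersecting it with
$f^{-1}(A_\ga)$ contradicts the choice of $B_\ga$. So $J$ is $\om_1$-saturated.
Let $\mu$ be least such that some set outside $J$ can be partitioned into $\mu$
members of $J$. Such a partition induces a proper $\mu$-complete
$\om_1$-saturated ideal on $\mu$ containing the singletons. By Solovay
\cite{solovay}, an uncountable cardinal with such an ideal is measurable in an
inner model.

For (2), suppose $\zz>\om_1$ and let $Z=\{z_\al:1\leq\al<\om_1\}$ consist of
distinct points of $2^\om$. There is $\ga$ such that every subset of $Z$ is
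$\Sig\ga$ in $Z$. Otherwise we could pick $Z_\al\sq Z$ which is not $\Sig\al$,
and $\bigcup_\al\{z_\al\}\times Z_\al$ would not be Borel in $Z\times Z$. Let
$W\sq 2^\om\times 2^\om$ be a universal $\Sig\ga$ set. Choose $A_\al\sq I$ such
that $f^{-1}(A_\al)$ is not $\Sig\al$, and then $w:I\to 2^\om$ such that
$i\in A_\al$ iff $(w(i),z_\al)\in W$. The Borel map $w\circ f$ has separable
range, so its preimages of open sets are all $\Sig\zeta$ for some $\zeta$. But
then every $f^{-1}(A_\al)$ is $\Sig{\zeta+\ga}$, a contradiction.
\qed

\bigskip
Hansell \cite{han88} proved that if two maps between metric spaces have the same
domain and are of bounded class, then so is the map into the product which they
define. In particular, the sum of two maps of bounded class into a normed space
is Borel. Our last theorem shows that the boundedness hypothesis cannot be
removed.

\begin{theorem}\label{equi}
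The following are equiconsistent over ZFC:
\begin{enumerate}
\item There is a measurable cardinal.
\item Some Borel map between metric spaces is not of bounded class.
\item There are a Borel map and a continuous map from a metric space into a
Hilbert space whose sum is not Borel.
\item There are two Borel maps from a metric space into a normed space whose sum
is not Borel.
\end{enumerate}
\end{theorem}
\proof
Clearly (3) implies (4), and (4) implies (2) by Hansell's theorem. By
Proposition \ref{necessary}, (2) gives an inner model of (1). So it is enough to
see that (3) holds in the model of Theorem \ref{main}.

Give $\om_1$ the discrete metric. Take a Hilbert space with orthonormal basis
$\{e_\xi:\xi<\ka\}\cup\{e'_\al:\al<\om_1\}$, and on $X\times\om_1$ define
$$\varphi(x,\al)=e_{f(x)}\quad\mbox{ and }\quad\psi(x,\al)=e'_\al.$$
Then $\varphi$ is Borel and $\psi$ is continuous. The set
$\{e_\xi+e'_\al:\al<\om_1,\ \xi\in C_{\al+1}\}$ is closed, since its points are
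at distance at least $\sqrt2$ from each other. Its preimage under $\varphi+\psi$
has $f^{-1}(C_{\al+1})$ as its section at $\al$. By Lemma \ref{lower} this
preimage is not $\Sig\al$ for any $\al$, so it is not Borel.
\qed

\end{document}
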